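\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oq}[1]{\mathcal{O}_{q}(#1)}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\detq}{\mathrm{det}_{q}}

\begin{document}

\title{The centralizer of the trace in quantum matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\'esz\'aros's theorem that, when $q$ is not a root of unity, an element of the quantized coordinate ring of $M_{n}$, $GL_{n}$ or $SL_{n}$ commutes with the trace exactly if it is cocommutative. The proof needs no induction on $n$. Its main device is to give the generator $x_{i,j}$ the weight $(i-j)^{2}$.
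\end{abstract}

\maketitle

\section{Introduction}

Domokos and Lenagan \cite{DL1,DL2} described the cocommutative elements of the quantized coordinate rings $\Oq{M_{n}}$, $\Oq{GL_{n}}$ and $\Oq{SL_{n}}$ over $\CC$, for $q$ not a root of unity. They form a commutative algebra, generated by the sums $\sigma_{1},\dots,\sigma_{n}$ of principal quantum minors (together with $\sigma_{n}^{-1}$ for $GL_{n}$). M\'esz\'aros showed that this algebra cannot be enlarged:

\begin{thm}[\cite{M1}]\label{thm:maximal}
Let $n\geq1$ and let $q\in\CC^{\times}$ not be a root of unity. In each of $\Oq{M_{n}}$, $\Oq{GL_{n}}$ and $\Oq{SL_{n}}$, the cocommutative elements form a maximal commutative subalgebra.
\end{thm}

He derived it from a stronger result about the single element $\sigma_{1}=x_{1,1}+\dots+x_{n,n}$. A bar denotes the image in $\Oq{SL_{n}}$.

\begin{thm}[\cite{M1}]\label{thm:centralizer}
Under the same assumptions, the centralizer of the trace is
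\begin{itemize}
\item $\CC[\sigma_{1},\dots,\sigma_{n}]$ in $\Oq{M_{n}}$,
\item $\CC[\sigma_{1},\dots,\sigma_{n},\sigma_{n}^{-1}]$ in $\Oq{GL_{n}}$, and
\item $\CC[\overline{\sigma}_{1},\dots,\overline{\sigma}_{n-1}]$ in $\Oq{SL_{n}}$.
\end{itemize}
\end{thm}

Our purpose is to give a simpler proof of these theorems. We keep the plan that \cite{M1} adopted from \cite{DL1}: restriction to diagonal matrices is shown to be injective on the centralizer, and to map it into the symmetric polynomials. In \cite{M1} both facts are proved by induction on $n$. The base case requires solving a system of recursions in $\Oq{SL_{2}}$ and transferring the answer to $\Oq{M_{2}}$. The inductive step uses the filtration by the degree in $x_{1,1}$, the associated graded rings of four algebras, and an isomorphism with $\mathcal{O}_{q^{-1}}(M_{n})$. The Poisson analogue is proved in \cite{M2} by the same induction, with a shorter base case.

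Here the two facts are proved directly, and independently of each other. For injectivity, we give $x_{i,j}$ the weight $(i-j)^{2}$. Up to terms of higher weight, the generators then commute up to powers of $q$. Degenerations of this kind are a standard tool (see \cite{BG}). The advantage of this one is that the \emph{whole} trace has weight zero. As a result, in every positive weight the commutator with the trace acts diagonally, as multiplication by nonzero linear forms. Their coefficients generalize the scalars $1-q^{-c(m)}$ found for $x_{1,1}$ in \cite[Section 5]{M1}. Symmetry is checked one adjacent transposition at a time, so it is a question about $2\times2$ matrices. There we look at the lowest power of $x_{2,2}$, an idea taken from the last step of \cite[Section 4]{M2}, and conclude by counting dimensions.

Section \ref{sec:prelim} fixes the notation, lists the results we quote and sets up the weights. Section \ref{sec:reduction} reduces both theorems to the first case of Theorem \ref{thm:centralizer}. Section \ref{sec:two} treats $2\times2$ matrices, and Section \ref{sec:proof} completes the proof.

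\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized coordinate rings}

Throughout, $q\in\CC^{\times}$ is not a root of unity. The $\CC$-algebra $A_{n}=\Oq{M_{n}}$ has generators $x_{i,j}$ ($1\leq i,j\leq n$) and one relation for each pair of distinct generators:
\begin{align}
x_{i,j}x_{i,l}&=q\,x_{i,l}x_{i,j} && (j<l),\label{eq:row}\\
x_{i,j}x_{k,j}&=q\,x_{k,j}x_{i,j} && (i<k),\label{eq:column}\\
x_{i,l}x_{k,j}&=x_{k,j}x_{i,l} && (i<k,\ j<l),\label{eq:anti}\\
x_{i,j}x_{k,l}&=x_{k,l}x_{i,j}+(q-q^{-1})\,x_{i,l}x_{k,j} && (i<k,\ j<l).\label{eq:cross}
\end{align}
It is graded by total degree, and it is a bialgebra with $\Delta(x_{i,j})=\sum_{k}x_{i,k}\otimes x_{k,j}$. A \emph{word} is a product of generators, called its \emph{letters}. An \emph{ordered monomial} is a word whose letters are in lexicographic order. We use the standard facts that $A_{n}$ is a domain and that the ordered monomials form a basis of it (see \cite{BG}).

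\subsection{Quantum minors}

For $1\leq r\leq n$, the sum of the principal $r\times r$ quantum minors is
\[
\sigma_{r}=\sum_{i_{1}<\dots<i_{r}}\ \sum_{w\in S_{r}}(-q)^{\ell(w)}x_{i_{1},i_{w(1)}}\cdots x_{i_{r},i_{w(r)}},
\]
where $\ell(w)$ is the number of inversions of $w$. The quantum determinant $\detq=\sigma_{n}$ is central and group-like (see \cite{BG}), which gives the bialgebras
\[
\Oq{GL_{n}}=A_{n}[\detq^{-1}],\qquad\Oq{SL_{n}}=A_{n}/(\detq-1).
\]
An element $h$ of a bialgebra is \emph{cocommutative} if $\Delta(h)$ is unchanged when its two tensor factors are exchanged. As in \cite{M1}, we quote the following from \cite[Theorem 6.1]{DL1} and \cite[Theorem 2.4]{DL2}.

\begin{thm}[Domokos--Lenagan]\label{thm:DL}
The elements $\sigma_{1},\dots,\sigma_{n}$ commute pairwise. The three algebras listed in Theorem \ref{thm:centralizer} are the sets of cocommutative elements of $\Oq{M_{n}}$, $\Oq{GL_{n}}$ and $\Oq{SL_{n}}$, respectively.
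\end{thm}

Only the first sentence is needed for Theorem \ref{thm:centralizer}. It shows that the listed algebras lie in the centralizers, so our task is the opposite inclusion.

Put $D_{n}=\CC[t_{1},\dots,t_{n}]$. Restriction to diagonal matrices is the homomorphism
\[
\eta:A_{n}\to D_{n},\qquad x_{i,j}\mapsto\delta_{i,j}t_{i}.
\]
Its kernel is spanned by the ordered monomials that have an off-diagonal letter. It sends $\sigma_{r}$ to the $r$-th elementary symmetric polynomial. Hence the $\sigma_{r}$ are algebraically independent, and $\eta$ maps $\CC[\sigma_{1},\dots,\sigma_{n}]$ onto the symmetric polynomials.

\subsection{The weight filtration}

Give $x_{i,j}$ the \emph{weight} $(i-j)^{2}$, and give a word the sum of the weights of its letters. Let $\FF^{p}\subseteq A_{n}$ be the span of the words of weight at least $p$. Then $\FF^{0}=A_{n}$, $\FF^{1}=\operatorname{Ker}\eta$ and $\FF^{p}\FF^{r}\subseteq\FF^{p+r}$. Therefore $\FF^{p}/\FF^{p+1}$ is a bimodule over $A_{n}/\FF^{1}\cong D_{n}$, with $t_{i}$ acting as $x_{i,i}$.

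The last term of \eqref{eq:cross} has greater weight than the other two, because
\[
(i-l)^{2}+(k-j)^{2}-(i-j)^{2}-(k-l)^{2}=2(k-i)(l-j)>0.
\]
So the defining relations give the following rule.
\begin{itemize}
\item[$(*)$] Modulo words of the same length and greater weight, exchanging two adjacent distinct letters multiplies a word by $q^{\pm1}$ if they share a row or a column, and leaves it unchanged otherwise.
\end{itemize}

\begin{lem}\label{lem:free}
We have $\bigcap_{p}\FF^{p}=0$. The left $D_{n}$-module $\FF^{p}/\FF^{p+1}$ is free on the classes of the ordered monomials of weight $p$ that have no diagonal letter.
\end{lem}

\begin{proof}
By $(*)$, a word is a multiple of the ordered monomial with the same letters, plus a combination of words of the same length and greater weight. There are finitely many words of each length, so descending induction on the weight shows that the ordered monomials of weight at least $p$ span $\FF^{p}$. They are thus a basis of $\FF^{p}$. This proves the first claim, and shows that the ordered monomials of weight $p$ give a $\CC$-basis of $\FF^{p}/\FF^{p+1}$. By $(*)$, moving their diagonal letters to the front only rescales this basis, and the second claim follows.
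\end{proof}

\section{Reduction to quantum matrices}\label{sec:reduction}

A commutative subalgebra that contains the trace lies in its centralizer. So Theorem \ref{thm:maximal} follows from Theorems \ref{thm:centralizer} and \ref{thm:DL}. The next statement is a part of \cite[Proposition 3.1]{M1}, and we prove it by a condensed form of the argument given there.

\begin{prop}\label{prop:reduction}
If Theorem \ref{thm:centralizer} holds for $\Oq{M_{n}}$, then it holds for $\Oq{GL_{n}}$ and $\Oq{SL_{n}}$.
\end{prop}

\begin{proof}
An element of $\Oq{GL_{n}}$ has the form $h\,\detq^{-k}$ with $h\in A_{n}$, and it commutes with $\sigma_{1}$ exactly when $h$ does. This settles $GL_{n}$.

Let $\overline{h}\in\Oq{SL_{n}}$ commute with $\overline{\sigma}_{1}$, and lift it to $h\in A_{n}$. Multiplying the homogeneous components of $h$ by suitable powers of $\detq$, we may assume that their degrees lie among $n$ consecutive integers. The same is then true of $\sigma_{1}h-h\sigma_{1}$, which equals $(\detq-1)y$ for some $y\in A_{n}$. If $y\neq0$, the highest and lowest degrees occurring in $(\detq-1)y$ differ by at least $n$, since $A_{n}$ is a domain. So $y=0$, and $h\in\CC[\sigma_{1},\dots,\sigma_{n}]$ by hypothesis. As $\overline{\sigma}_{n}=1$, we are done.
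\end{proof}

\section{Case of $\Oq{M_{2}}$}\label{sec:two}

Write $a,b,c,d$ for the generators $x_{1,1},x_{1,2},x_{2,1},x_{2,2}$ of $A_{2}$, so that $\sigma_{1}=a+d$ and $\sigma_{2}=ad-qbc$.

\begin{prop}\label{prop:two}
If $h\in A_{2}$ commutes with $a+d$, then $\eta(h)$ is symmetric in $t_{1},t_{2}$.
\end{prop}

\begin{proof}
We have $A_{2}=\bigoplus_{j\geq0}Bd^{j}$, where $B$ is the subalgebra spanned by the monomials $a^{i}b^{k}c^{l}$. Write $h=\sum_{j}h_{j}d^{j}$ with $h_{j}\in B$. We first show that $h\neq0$ implies $h_{0}\neq0$.

From $da=ad-(q-q^{-1})bc$ and $dbc=q^{-2}bcd$ we get, by induction on $j\geq1$,
\[
d^{j}a=ad^{j}-q(1-q^{-2j})\,bc\,d^{j-1}.
\]
Let $r$ be minimal with $h_{r}\neq0$, and suppose that $r\geq1$. Both $(a+d)h$ and $hd$ lie in the left ideal $A_{2}d^{r}=\bigoplus_{j\geq r}Bd^{j}$, hence so does $ha=(a+d)h-hd$. But the component of $ha$ in $Bd^{r-1}$ is $-q(1-q^{-2r})h_{r}bc\,d^{r-1}\neq0$, a contradiction.

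Now grade $A_{2}$ by $\mathbb{Z}^{2}$, with $a$ and $d$ in degree $(1,0)$, $b$ in degree $(1,1)$ and $c$ in degree $(1,-1)$. Since $a+d$ is homogeneous, we may assume that $h$ is homogeneous, say of degree $(m,e)$. If $e\neq0$, then $\eta(h)=0$. Otherwise $h$ belongs to the space $V$ of elements of degree $(m,0)$ that commute with $a+d$. By the previous paragraph, $g\mapsto g_{0}$ embeds $V$ into the span of the monomials
\[
a^{i}b^{k}c^{k}\qquad(i+2k=m).
\]
But $V$ contains equally many linearly independent elements, namely
\[
\sigma_{1}^{i}\sigma_{2}^{k}\qquad(i+2k=m).
\]
So these span $V$, and $\eta(h)$ is symmetric.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:centralizer}]
By Proposition \ref{prop:reduction}, we only have to determine the centralizer $C$ of $\sigma_{1}$ in $A_{n}$. It contains $\CC[\sigma_{1},\dots,\sigma_{n}]$, which $\eta$ maps onto the symmetric polynomials. So it suffices to show that $\eta$ is injective on $C$ and that $\eta(C)$ consists of symmetric polynomials.

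\medskip

\textbf{First part: injectivity.} Suppose that $0\neq h\in C$ and $\eta(h)=0$. By Lemma \ref{lem:free}, $h\in\FF^{p}\setminus\FF^{p+1}$ for some $p\geq1$. We compute in $\FF^{p}/\FF^{p+1}$. There $h=\sum_{u}f_{u}u$, where $u$ runs over the basis given by the lemma and the coefficients $f_{u}\in D_{n}$ are not all zero. By $(*)$ there are integers $m_{i}(u)$ with $u\,t_{i}=q^{-m_{i}(u)}t_{i}\,u$. Hence
\[
0=\sigma_{1}h-h\sigma_{1}=\sum_{u}f_{u}L_{u}\,u,\qquad\text{where}\quad L_{u}=\sum_{i=1}^{n}\big(1-q^{-m_{i}(u)}\big)t_{i},
\]
and so $f_{u}L_{u}=0$ for every $u$.

Since $p\geq1$, each $u$ has at least one letter. Let $k$ be the smallest row or column index occurring in $u$. The letters of $u$ that share a row or a column with $x_{k,k}$ have the form $x_{k,j}$ or $x_{j,k}$ with $j>k$. By \eqref{eq:row} and \eqref{eq:column}, each such letter $x$ satisfies $x\,x_{k,k}=q^{-1}x_{k,k}\,x$. Thus $m_{k}(u)$ is the number of these letters, which is positive. As $q$ is not a root of unity, $L_{u}\neq0$. Therefore every $f_{u}$ is zero, a contradiction.

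\medskip

\textbf{Second part: symmetry.} Fix $1\leq s<n$. Adjoin central variables $t_{i}$ ($i\neq s,s+1$) to $A_{2}$, and define
\[
\pi:A_{n}\to A_{2}[t_{i}\mid i\neq s,s+1]
\]
by sending the matrix $(x_{i,j})$, entry by entry, to the block diagonal matrix
\[
\operatorname{diag}\left(t_{1},\dots,t_{s-1},\begin{pmatrix}a&b\\ c&d\end{pmatrix},t_{s+2},\dots,t_{n}\right).
\]
This respects the defining relations. Indeed, the relation for two entries of the $2\times2$ block is a relation of $A_{2}$. Any other two entries commute, and their product is zero if they share a row or a column. For such a pair the last term of \eqref{eq:cross} vanishes as well, because $b,c$ is the only pair of nonzero entries with one strictly above and to the right of the other.

Let $h\in C$. Since $\pi(\sigma_{1})$ is $a+d$ plus a central element, every coefficient of the polynomial $\pi(h)$ commutes with $a+d$. We recover $\eta(h)$ from $\pi(h)$ by substituting $t_{s},0,0,t_{s+1}$ for $a,b,c,d$. By Proposition \ref{prop:two}, $\eta(h)$ is therefore symmetric in $t_{s}$ and $t_{s+1}$. The adjacent transpositions generate $S_{n}$, so $\eta(h)$ is symmetric.
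\end{proof}

\begin{rem}
More obvious weights do not give the rule $(*)$. In the relation
\[
x_{1,2}x_{2,3}=x_{2,3}x_{1,2}+(q-q^{-1})x_{1,3}x_{2,2},
\]
the last term has fewer off-diagonal letters than the others, and the same total of $|i-j|$. This is the reason for taking $(i-j)^{2}$.
\end{rem}

\end{document}
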